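\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}\newcommand{\x}{\times}\newcommand{\but}{\setminus}
\DeclareMathOperator{\Int}{Int}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem*{problem}{Isotopic Realization Problem}
\newtheorem*{known}{Theorem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title{On the ranges of isotopic realizability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Isotopic Realization Problem of \v S\v cepin and Akhmet'ev asks whether a uniform limit $f\colon X\to Q$ of embeddings can be obtained from a single embedding by a pseudo-isotopy. Let $X$ be a compact $n$-polyhedron and $Q$ a PL $m$-manifold. We prove that the answer is `yes' for $m\le2$. For $m\ge3$, and for every proper subpolyhedron $X$ of a connected $Q$, we construct a counterexample when:

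1) $m\le 2n$;

2) $m<\frac{3(n+1)}2$, the coincidence set of $f$ having an equivariant mapping cylinder neighborhood;

3) $m\le n+2$, the map $f$ being a PL map followed by a TOP embedding.

\noindent These ranges complement those of Melikhov's positive results. In particular, the answer is `yes' for all maps precisely when $m\le2$, or $m>2n$ and $(n,m)\ne(1,3)$.
\end{abstract}

\maketitle

\section{Introduction}

A singular map can be a limit of non-singular ones along a sequence or along a path. We determine the dimensions in which the first property implies the second.

Throughout, $X$ is a compact $n$-polyhedron and $Q$ is a PL $m$-manifold without boundary. Embeddings are topological, and possibly wild, unless stated otherwise. A continuous map $f\colon X\to Q$ is \emph{discretely realizable} if it is a uniform limit of embeddings. A \emph{pseudo-isotopy} is a homotopy $H_t\colon Q\to Q$, $t\in I=[0,1]$, which starts from the identity and consists of homeomorphisms for $t<1$.\footnote{For non-compact $Q$ we require the homotopy to be proper. This is automatic when it is small in a proper metric, and it is used only in Example \ref{knots}.} It \emph{takes $g$ onto $f$} if $H_1\circ g=f$, and $f$ is \emph{isotopically realizable} if some embedding can be taken onto it. A discretely realizable $f$ is \emph{continuously realizable} if, for each $\eps>0$, every embedding sufficiently close to $f$ is taken onto $f$ by a pseudo-isotopy moving points less than $\eps$.

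\begin{problem}[\v S\v cepin; Akhmet'ev \cite{Akh}]
Under what conditions is a discretely realizable map isotopically realizable?
\end{problem}

The basic positive result is due to Melikhov. We write $\Delta(f)=\{(x,y)\mid f(x)=f(y)\}$, and let $\Z/2$ act on $X\x X$ by exchanging the factors.

\begin{known}[{\cite[\S1B, 1.6b and 1.8]{Me1}}]
A discretely realizable map $f\colon X^n\to Q^m$ is continuously realizable in each of the following cases:
\begin{enumerate}
\item $m>2n$ and $(n,m)\neq(1,3)$;
\item $m>\frac{3(n+1)}2$ and $\Delta(f)$ has an equivariant mapping cylinder neighborhood in $X\x X$;
\item $m>n+2$ and $f$ is a PL map into a polyhedron followed by an embedding.
\end{enumerate}
\end{known}

The same paper gives a counterexample for $(n,m)=(3,6)$, based on a solenoid \cite[Example 1.9]{Me1}. Counterexamples $S^n\to\R^{2n}$, $n\ge3$, were found in \cite{AM} and \cite{Me3}, and an obstruction theory for the metastable range was developed in \cite{AM} and \cite{Me2}. A counterexample for $(1,3)$ is also proposed in \cite[Example 1.3]{Me1}, but its verification is known to contain an error (see \cite[\S1.2]{MR}).

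The obstruction theory needs codimension at least three and accounts only for pairs of points. As far as we know, it has remained undecided what happens for $m=2$ and for $(n,m)=(2,4)$, and whether the inequalities in (2) and (3) are needed for $m\ge4$.

\subsection*{A. The ranges}

Our first result adds a new positive range.

\begin{theorem}\label{plane}
If $m\le2$, every discretely realizable map $X\to Q^m$ is continuously realizable.
\end{theorem}

Some restriction on the domain is necessary here, since the statement fails for general compacta in the plane \cite[Examples 1.1 and 1.1$'$]{Me1}. For the different question of which maps of graphs into surfaces are discretely realizable, see \cite{Sk} and \cite{FK}. The proof, given in \S3, shows that an equicontinuous family of embeddings into a surface is finite up to small homeomorphisms.

Our second result shows that in higher dimensions the three hypotheses above are sharp, and that this is so for every domain.

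\begin{theorem}\label{neg}
Let $Q^m$ be a connected PL manifold, $m\ge3$, and let $X^n\ne Q$ be a compact subpolyhedron of $Q$. In each of the following cases there is a map $F\colon X\to Q$, realizable discretely but not isotopically:
\begin{enumerate}
\item $m\le2n$;
\item $m<\frac{3(n+1)}2$; here $\Delta(F)$ can be required to have an equivariant mapping cylinder neighborhood;
\item $m\le n+2$; here $F$ can be required to be a PL map followed by an embedding.
\end{enumerate}
\end{theorem}

For instance, (3) applies to maps $S^2\to\R^4$, and (2) to maps $S^4\to\R^7$. The case $X=Q$ has to be excluded, since for self-maps of a closed manifold the answer is positive by \v Cernavskij's local contractibility theorem (see \cite[\S1]{Me1}). The three theorems together give the following.

\begin{corollary}
Let $X^n\ne Q$ be a compact subpolyhedron of a connected PL manifold $Q^m$. Discrete realizability implies isotopic (equivalently, continuous) realizability
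\begin{enumerate}
\item for all maps $X\to Q$ iff $m\le2$, or $m>2n$ and $(n,m)\ne(1,3)$;
\item for all maps $f\colon X\to Q$ such that $\Delta(f)$ has an equivariant mapping cylinder neighborhood iff $m\le2$ or $m>\frac{3(n+1)}2$, provided that $m\ne\frac{3(n+1)}2$;
\item for all PL maps followed by embeddings iff $m\le2$ or $m>n+2$.
\end{enumerate}
\end{corollary}

On the line $m=\frac{3(n+1)}2$, omitted in (2), the point $(1,3)$ is negative by \ref{neg}(3). The other points of this line lie in the range of the criterion for continuous realizability obtained in \cite{Me2} for orientable $Q$, and we add nothing there.

\subsection*{B. Three examples}

Theorem \ref{neg} is deduced in \S4 from three maps of disjoint unions of cubes into $\R^m$. Each of them is a uniform limit of smooth embeddings. We verify in \S2 that none of them is isotopically realizable, even when $\R^m$ is regarded as an open subset of another manifold.

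The first example borrows from \cite[Example 1.3]{Me1} the idea of threading one component through infinitely many knots tied on the other. The obstruction is different. It is a commutator length, which is finite for wild links as well as tame ones.

\begin{example}\label{knots}
Let $m\ge3$, and write points of $\R^m$ as $(x,z)\in\R^{m-2}\x\mathbb C$. Put $\Pi=\R^{m-2}\x0$, $P=\R^{m-2}\x(0,\infty)$ and $e=(1,0,\dots,0)\in\R^{m-2}$. For $k\ge1$ let $D_k$ be the closed ball of radius $2^{-k-2}$ centered at $(2^{-k}e,0)$.

Replace each flat disk $\Pi\cap D_k$ by a smooth knotted disk in $D_k$, flat near the boundary, which represents the $(m-3)$-fold Artin spin of the trefoil. The group of this disk, based at the contractible set $P\cap\partial D_k$, is
\[G=\langle\sigma_1,\sigma_2\mid\sigma_1\sigma_2\sigma_1=\sigma_2\sigma_1\sigma_2\rangle.\]
Here $\sigma_1$ is the meridian, and $c=(\sigma_1\sigma_2)^3$ is central. We obtain an embedding $\alpha\colon\Pi\to\R^m$. It is the limit of the smooth embeddings $\alpha_N$ in which only the first $N$ knots are tied.

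Let $\beta\colon[-1,1]\to[-1,1]^m$ be an embedding with $\beta(-1)=(e,1)$ and $\beta(t)=(-te,t)$ for $t\ge0$. For $t<0$ let it run smoothly towards the origin in $P\but\bigcup D_k$, except for one excursion into each of $D_1,D_2,\dots$ in turn. Each excursion avoids the knotted disk and represents $c$. We arrange that for each $N\ge1$ the path $\beta$ meets the hyperplane $x_1=\frac{11}{16}2^{-N}$, which separates $D_N$ from $D_{N+1}$, at a single moment $t_N$.

Put $A=[-5,5]^{m-2}\subset\Pi$, $B=[-1,1]$ and $f=\alpha|_A\sqcup\beta\colon A\sqcup B\to\R^m$. The only double point of $f$ is the origin. Smooth embeddings close to $f$ are obtained from $\alpha_N|_A\sqcup\beta$ by smoothing $\beta$ and putting it in general position.
\end{example}

For the other two examples, fix solid tori $T_0\supset T_1\supset\dots$ in $(-\frac12,\frac12)^3$ whose intersection is the triadic solenoid $S$. Each torus lies in the interior of the previous one and runs three times around it. Let $Z_j\subset\Int T_j\but T_{j+1}$ be a smooth circle generating $H_1(T_j)$, so that $[Z_j]=\pm3^j$ in $H_1(T_0)=\Z$. Fix a smooth function $\rho\colon\R^3\to[0,\frac12]$ which vanishes exactly on $S$ and is constant near each $Z_j$. (Take a rapidly convergent positive combination of cut-off functions which vanish on $T_{j+1}$ and equal $1$ outside a thin neighborhood of it.)

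The next example is Melikhov's \cite[Example 1.9]{Me1}, rewritten for cubes of arbitrary dimensions.

\begin{example}\label{double}
Let $m\ge6$, $p=\lfloor m/2\rfloor$, $q=m-p$, $A_1=[-1,1]^p$ and $A_2=[-1,1]^q$. For $(x,w)\in A_1\subset\R^3\x\R^{p-3}$ put $r(x,w)=\rho(x)+|w|^2$. Take disjoint tubular neighborhoods $\Theta_j\cong Z_j\x D^{p-1}$ of the circles $Z_j\x0$ in $\Int A_1$, lying over $\Int T_0\but S$, with thickness tending to $0$. Let $\theta_0\colon A_1\to S^{p-1}$ be constant. Let $\theta_{j+1}$ be a smooth map which equals $\theta_j$ outside $\Theta_j$ and has degree $1$ on each fiber of $\Theta_j$. The formulas
\[g_j(a_1)=\big((r(a_1)+2^{-j})\,\theta_j(a_1),\ 2^{-j}a_1\big),\qquad g_j(a_2)=(0,a_2)\]
define smooth embeddings $g_j\colon A_1\sqcup A_2\to\R^p\x\R^q$, where $\R^p\subset\R^q$ in the second coordinate. Let $f$ be their uniform limit.
\end{example}

In the last example all pairwise intersections are tame balls, and the solenoid appears only as the set of triple points. The construction uses the higher-dimensional Borromean rings \cite{Hae}. The obstruction is a localized form of the triple linking number of link maps (compare \cite{Ko}, \cite{Me4}).

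\begin{example}\label{triple}
Let $m\ge7$ and $k_1+k_2+k_3=m-7$, where $k_i\ge0$. Write points of $\R^m$ as
\[(x,y_1,y_2,z,v_1,v_2,v_3)\in\R^3\x\R\x\R\x\R^2\x\R^{k_1}\x\R^{k_2}\x\R^{k_3}.\]
Let $A_i=[-1,1]^{p_i}$, where $p_i=m-3-k_i$, with coordinates $x\in\R^3$, $y\in\R$ and $v_l$ for $l\ne i$. Note that $p_1+p_2+p_3=2m-2$. Let $e_1,e_2$ be a basis of $\R^2$, and let $\chi\ge0$ be a smooth function on $\R^3$ vanishing exactly on $C=[-\frac12,\frac12]^2\x[-\frac12,1]$. Define $f^0\colon A_1\sqcup A_2\sqcup A_3\to\R^m$ on $A_i$ by keeping $x$ and the $v_l$, setting $v_i=0$, and putting
\[(y_1,y_2,z)=\begin{cases}(0,\ y,\ \chi(x)e_1)&\text{on }A_1,\\ (y,\ 0,\ \chi(x)e_2)&\text{on }A_2,\\ (y,\ \rho(x)-y,\ 0)&\text{on }A_3.\end{cases}\]
Over a point $x\in C$ the three sheets cut out a triangle of size $\rho(x)$ in the $(y_1,y_2)$-plane.

Take disjoint tubular neighborhoods $Z_j\x D^2\subset\Int T_0\but S$ on which $\rho$ is constant, with thickness tending to $0$. Over $Z_j\x D^2$ the three sheets are the products of $Z_j$ with flat disks $\Pi_1,\Pi_2,\Pi_3$ in the slice $D^2\x\R^{m-3}$. Let $O_j$ be a convex open neighborhood in this slice of the triangle over the center of $D^2$, with diameter tending to $0$ as $j\to\infty$.

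In $O_j\but(\Pi_1\cup\Pi_2\cup\Pi_3)$ take a wedge $\mu_1\vee\mu_2$ of meridian spheres of $\Pi_1$ and $\Pi_2$, such that $\mu_1$ contracts in $O_j\but\Pi_2$ and $\mu_2$ contracts in $O_j\but\Pi_1$. These spheres have trivial normal bundles, and their dimensions $k_1+2$ and $k_2+2$ add up to $p_3\le m-3$. So, in general position, the wedge thickens to a smooth copy of $\mu_1\x\mu_2$ minus an open ball. Its boundary is a smooth $(p_3-1)$-sphere representing the Whitehead product $[\mu_1,\mu_2]$.

Replace $\Pi_3$ by its connected sum with this sphere along a thin tube in $O_j\but(\Pi_1\cup\Pi_2)$. The parametrization of $\Pi_3$ changes only on a small disk $D$, which is disjoint from $\Pi_1\cup\Pi_2$. Do this over all points of $Z_j$ at once, and call the operation the \emph{$j$th insertion}.

Let $f$ be obtained from $f^0$ by all the insertions. It embeds each $A_i$, and $\Delta(f)=\Delta(f^0)$. Let $g_{j,\eta}$ be obtained from $f^0$ by the insertions $0,\dots,j-1$ and by replacing $\chi$ with $\chi+\eta$. There are $\eta_j\to0$ such that $g_{j,\eta}$ is a smooth embedding for $0<\eta\le\eta_j$. The embeddings $g_j=g_{j,\eta_j}$ converge to $f$.
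\end{example}

The maps of Examples \ref{double} and \ref{triple} are not even limits of non-ambient isotopies. We do not prove this stronger property for Example \ref{knots}.

\section{Verification of examples}

\begin{proof}[Verification of \ref{knots}]
Suppose that a pseudo-isotopy $H_t$ of a manifold containing $\R^m$ takes an embedding $g$ onto $f$, and put $g_t=H_t\circ g$. Replace $g$ by $g_{t_0}$ and $H_t$ by $H_t\circ H_{t_0}^{-1}$, $t\ge t_0$, with $t_0$ close to $1$. Since the homotopy is proper, we may then assume that each $H_t$ moves the points of $[-6,6]^m$ less than $0.01$, and that each $g_t$ is $0.01$-close to $f$.

We consider two loops based at $g(-1)$. The loop $b$ follows $g(B)$ and returns along a straight segment. The loop $\mu$ is the circle on which $x$ and $|z|$ are constant, oriented as the meridian.

\begin{claim}\label{comm}
There are integers $(p,q)\ne(0,0)$ and $\gamma$ such that $b^p\mu^q$ is a product of $\gamma$ commutators in $\pi_1\big((-4,4)^m\but g(A)\big)$.
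\end{claim}

Put $A'=(-3,3)^{m-2}$ and $V=(-4,4)^m\but g(A\but A')$. Then $V$ is open, and $V\cap g(A)=g(A')$ is closed in $V$. By Alexander duality,
\[H_2\big(V,V\but g(A')\big)\cong H_c^{m-2}(A')=\Z.\]
Hence the kernel of $H_1(V\but g(A))\to H_1(V)$ is cyclic. Both $b$ and $\mu$ lie in the cube $(-2,2)^m\subset V$, so their classes belong to this kernel. They therefore satisfy a non-trivial linear relation, and the claim follows.

\begin{claim}\label{hom}
For each $N$ and each $t<1$ sufficiently close to $1$, there is a homomorphism $\pi_1\big((-4.5,4.5)^m\but g_t(A)\big)\to G$ sending $H_t\mu$ to $\sigma_1$ and $H_tb$ to $c^N\sigma_1^s$, for some $s\in\Z$.
\end{claim}

Base the group of $\R^m\but\alpha_N(\Pi)$ at the contractible set $P\but\bigcup_{k\le N}\Int D_k$. By van Kampen's theorem it is the product of $N$ copies of $G$ amalgamated over $\langle\sigma_1\rangle$. Let $\varphi$ be its homomorphism to $G$ which is the identity on each copy.

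The half-space $W=\{x_1<\frac34 2^{-N}\}$ misses $D_1,\dots,D_N$ and contains $\beta([t_N,1])$. Choose a closed tubular neighborhood $R\cong\Pi\x D^2$ of $\alpha_N(\Pi)$ such that:
\begin{itemize}
\item $R$ lies in $\{|z|\le\frac12\}$ and misses $\beta([-1,t_N])$;
\item $\Int R$ contains all $D_k$ with $k>N$;
\item the fibers of $R$ that meet $W$ are round disks parallel to $0\x\mathbb C$.
\end{itemize}

Extend $g_t|_A$ to a continuous map $a\colon\Pi\to\R^m$ which is the identity outside a compact set, and is as close to $\alpha$ as $g_t|_A$ is to $\alpha|_A$. Then $a(\Pi\but A)$ misses $(-4.5,4.5)^m$. For $t$ close to $1$, the map $a$ is homotopic to $\alpha_N$ inside $\Int R$ with compact support. So the linking number with $a$ is a class in $H^1(R\but a(\Pi))$ whose restriction to $\partial R=\Pi\x S^1$ is represented by the projection to $S^1$. Hence this projection extends to a map $\theta\colon R\but a(\Pi)\to S^1$. Define
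\[\psi\colon\R^m\but a(\Pi)\to\R^m\but\alpha_N(\Pi)\]
to be the identity outside $R$, and by $\psi(u,\zeta)=(u,\theta(u,\zeta))\in\partial R$ for $(u,\zeta)\in\Pi\x D^2$. It maps $W\but a(\Pi)$ into $W\but\Pi$.

The loop $H_t\mu$ and the image of the closing segment of $b$ lie in $\{|z|>\frac12\}$, where $\psi$ is the identity. For $t$ close to $1$, the path $g_t|_{[-1,t_N]}$ misses $R$, and $g_t|_{[t_N,1]}$ lies in $W$. Thus $\psi H_t\mu$ is a meridian. The loop $\psi H_tb$ is homotopic to one composed of $\beta|_{[-1,t_N]}$, a path in $W\but\Pi$, and a path in the base set. Since $\pi_1(W\but\Pi)$ is generated by the meridian, $\varphi\circ\psi_*$ gives the required homomorphism.

\smallskip
Now apply $H_t$, and then the homomorphism of \ref{hom}, to the relation of \ref{comm}. For every $N$ we find that $c^{Np}\sigma_1^{sp+q}$ is a product of $\gamma$ commutators in $G$, where $s$ may depend on $N$. Since $\sigma_1$ has infinite order in $G/[G,G]$, it follows that $p\ne0$.

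We finish with the estimate of Milnor and Wood \cite{Mi}, \cite{Wo}. The standard action of $G$ on $\R P^1=\R/\Z$, through $PSL_2(\Z)$, lifts to an action on $\R$ in which $\sigma_1$ has a fixed point and $c$ is the translation by $\pm1$. If an increasing homeomorphism $h$ commutes with the unit translation, any two values of $h(u)-u$ differ by less than $1$. So a commutator in $G$ moves each point less than $2$. But $c^{Np}\sigma_1^{sp+q}$ moves a fixed point of $\sigma_1$ by $|Np|\ge N$. Hence $N\le2\gamma$ for all $N$, a contradiction.
\end{proof}

A map of $\bigsqcup A_i$ is a \emph{link map} if the images of the $A_i$ are pairwise disjoint. The following lemma isolates the mechanism of \cite[Example 1.9]{Me1}.

\begin{lemma}\label{index}
Let link maps $g_j$ converge to $f$. Suppose that an integer $\nu(g,g')$ is assigned to any two link maps in some neighborhood $\mathcal N$ of $f$, so that:
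\begin{enumerate}
\item[(i)] $\nu(g,g')+\nu(g',g'')=\nu(g,g'')$;
\item[(ii)] $\nu(g,g')=0$ if $g$ and $g'$ are joined by a path of link maps in $\mathcal N$;
\item[(iii)] for each $k$, $3^k$ divides $\nu(g,g')$ when $g,g'$ are sufficiently close to $f$;
\item[(iv)] $\nu(g_j,g_{j+1})=\pm3^j$ for all large $j$.
\end{enumerate}
Then there is no path of link maps $h_t$, $t\in[0,1)$, converging to $f$ as $t\to1$.
\end{lemma}

\begin{proof}
Suppose that $h_t$ is such a path, and fix a large $i$. By (i) and (ii), the integer $e=\nu(g_i,h_t)$ does not depend on $t$ near $1$. By (i) and (iv), $e=\sum_{l=i}^{j-1}\pm3^l+\nu(g_j,h_t)$ for all $j>i$. By (iii), $e$ is the $3$-adic sum of the series $\sum_{l\ge i}\pm3^l$. But $3$-adic expansions with the digits $0,\pm1$ are unique, and the expansion of an integer is finite.
\end{proof}

In both remaining verifications, $Y$ denotes the product of the cubes $A_i$. We let $U_k$ be the set of interior points of $Y$ whose $x$-coordinate, in $A_1$ for \ref{double} and in $A_3$ for \ref{triple}, lies in $\Int T_k$. Poincar\'e duality gives
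\[H_c^{\dim Y}\big(U_0\x(0,1)\big)\cong H_1(U_0)=\Z,\tag{$*$}\]
and classes supported in $U_k\x(0,1)$ correspond to multiples of $3^k$.

\begin{proof}[Verification of \ref{double}]
The map $f(a_1)-f(a_2)$ on $Y$ vanishes only on a copy of $S$, which lies in every $U_k$. For link maps $g,g'$ close to $f$, take the linear homotopy $Y\x I\to\R^m$ from $g(a_1)-g(a_2)$ to $g'(a_1)-g'(a_2)$. Its zeros form a compact subset of $U_0\x(0,1)$. So the generator of $H^m(\R^m,\R^m\but0)$ pulls back to an element $\nu(g,g')$ of the group $(*)$. Any other homotopy close to $f(a_1)-f(a_2)$ gives the same element, whence (i) and (ii). If $g,g'$ are close enough to $f$, the zeros lie in $U_k\x(0,1)$, whence (iii).

For $g_j$ and $g_{j+1}$ the zeros lie over $\Theta_j$. Their algebraic number in a slice $D^{p-1}\x A_2\x I$ is, up to sign, the difference of the degrees of $\theta_{j+1}$ and $\theta_j$ on $D^{p-1}$, which is $1$. So $\nu(g_j,g_{j+1})=\pm[Z_j]=\pm3^j$, and Lemma \ref{index} applies.
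\end{proof}

\begin{proof}[Verification of \ref{triple}]
Let $K_{il}=\Delta(f)\cap(A_i\x A_l)$ for $i\ne l$. A pair of points lies in $K_{il}$ iff they have the same $x\in C$, the coordinates $v_i$ and $v_l$ vanish, the remaining $v$-coordinates agree, and the $y$-coordinates are
\[(0,0)\ \text{ for }K_{12},\qquad(\rho(x),0)\ \text{ for }K_{13},\qquad(\rho(x),\rho(x))\ \text{ for }K_{23}.\]
In particular, the points of $Y$ at which all three images coincide form a copy of $S$, which lies in every $U_k$.

There is a homeomorphism of each cube which alters only $y$ and takes $y=\rho(x)$ to $y=0$. Apply it to neither, one or both factors of $A_i\x A_l$, as appropriate. Then $K_{il}$ becomes a linearly embedded product $C\x[-1,1]^k$, which meets the boundary in
\[\big(C\cap\{x_3=1\}\big)\x[-1,1]^k\ \cup\ C\x\partial[-1,1]^k.\]
Both sets are collapsible. So a regular neighborhood $L$ of $K_{il}$ is a ball meeting the boundary in a face \cite{RS}, and $L$ deformation retracts onto its frontier.

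For a map $g$, let $d^g=(d^g_{12},d^g_{23},d^g_{31})$, where $d^g_{il}(a_i,a_l)=g(a_i)-g(a_l)$. Let $\mathcal D_\eps$ be the space of all triples $d=(d_{12},d_{23},d_{31})$ of \emph{nowhere vanishing} maps $d_{il}\colon A_i\x A_l\to\R^m$ that are $\eps$-close to $d^f$. We do not require the three maps to add up to zero.

\begin{claim}\label{null}
For each $\eps>0$ there is $\delta>0$ such that the inclusion $\mathcal D_\delta\subset\mathcal D_\eps$ is null-homotopic.
\end{claim}

We treat the three components separately. Choose $L$ so small that $|d^f_{il}|<\eps/3$ on $L$. Let $r_s$ be the deformation retraction of $L$ onto its frontier, extended by the identity. Take $\delta$ less than $\eps/3$ and less than $\min|d^f_{il}\circ r_1|$. The required homotopy is $d_{il}\circ r_s$, followed by the linear homotopy from $d_{il}\circ r_1$ to $d^f_{il}\circ r_1$. This proves the claim.

\smallskip
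Call a point of $Y$ \emph{aligned} for $d\in\mathcal D_\eps$ if the three vectors $d_{il}$ have the same direction at this point. The components of $d^f$ add up to zero, so the sum of the $d_{il}$ has length less than $3\eps$. Hence all $|d^f_{il}|$ are less than $4\eps$ at an aligned point. Consequently, for each $k$, all aligned points lie in $U_k$ once $\eps$ is small. Fix $\eps_0$ for which this holds with $k=0$. If $g$ is a link map, $d^g$ has no aligned points.

A path in $\mathcal D_{\eps_0}$ from $d^g$ to $d^{g'}$, where $g,g'$ are link maps, gives a map $Y\x I\to(S^{m-1})^3$ by taking directions. The preimage of the diagonal is a compact subset of $U_0\x(0,1)$. The diagonal has codimension $2m-2=\dim Y$, so its Thom class pulls back to an element of the group $(*)$. We call this integer the \emph{index} of the path. It is additive, and invariant under homotopies of paths fixing the ends.

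By \ref{null}, choose $\eps_1,\eps_2$ so that both inclusions $\mathcal D_{\eps_2}\subset\mathcal D_{\eps_1}\subset\mathcal D_{\eps_0}$ are null-homotopic. For link maps with $d^g,d^{g'}\in\mathcal D_{\eps_2}$, let $\nu(g,g')$ be the index of a path joining them in $\mathcal D_{\eps_1}$. Such a path exists, and the index does not depend on its choice. Properties (i) and (ii) are immediate, and (iii) follows from \ref{null}. It remains to prove (iv).

By (ii), we may compare $g=g_{j,\eta}$ with $g'=g_{j+1,\eta}$ for arbitrarily small $\eta$. They differ only on $Z_j\x D\subset A_3$. Put $E_i=O_j\but\Pi_i$ for $i=1,2$. Since $\mu_2$ contracts in $E_1$ and $\mu_1$ contracts in $E_2$, the diagonal map $\mu_1\vee\mu_2\to E_1\x E_2$ extends to a map
\[\Phi\colon\mu_1\x\mu_2\to E_1\x E_2\]
homotopic to the inclusion.

The old and the new positions of $D$ define a map $\partial(D\x I)\to E_1\cap E_2$. It is homotopic to the attaching map of the top cell of $\mu_1\x\mu_2$. Use this homotopy diagonally on a collar of $\partial(D\x I)$, and use $\Phi$ on the remaining cell. We get a map $(\phi_1,\phi_2)\colon D\x I\to E_1\x E_2$, where each $\phi_i$ is a homotopy rel $\partial D$ from the old position to the new one. Take $\eta$ so small that these maps and homotopies still avoid the disks $\Pi_i$ after the latter are shifted by $\eta e_i$.

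Over every point of $Z_j$, deform $d_{31}$ by means of $\phi_1$ and $d_{23}$ by means of $\phi_2$, and keep $d_{12}$ fixed. For large $j$ this is a path from $d^g$ to $d^{g'}$ in $\mathcal D_{\eps_1}$. Its aligned points lie over $Z_j\x\Int D$. Therefore $\nu(g,g')=\pm3^j\kappa$, where $\kappa$ is their algebraic number in one slice $A_1\x A_2\x D\x I$.

Let $O\subset\R^m$ be a small round ball containing the set $O_j$ of this slice. In $O$, the sheets $g(A_1)$ and $g(A_2)$ coincide with affine subspaces $\Lambda_1$ and $\Lambda_2$. The number $\kappa$ counts the triples $(a_1,a_2,u)\in\Lambda_1\x\Lambda_2\x(D\x I)$ such that
\[\phi_2(u),\quad a_2,\quad a_1,\quad\phi_1(u)\]
lie on a line in this order. Such triples do not occur where $\phi_1=\phi_2$, and the points $a_i$ always stay in $O$. Hence $\kappa$ equals the same count for $\Phi$, and this count is a homotopy invariant of maps $\mu_1\x\mu_2\to(O\but\Lambda_1)\x(O\but\Lambda_2)$.

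So we may replace $\Phi$ by the inclusion, and each $\mu_i$ by a small round sphere in the normal space to $\Lambda_i$ at $b_i$, where $[b_1,b_2]\subset O$ is a common perpendicular of $\Lambda_1$ and $\Lambda_2$. We then have to solve
\[u_1-a_1=s_1w,\qquad a_1-a_2=s_0w,\qquad a_2-u_2=s_2w,\]
with $u_i\in\mu_i$, $a_i\in\Lambda_i$, $|w|=1$ and $s_0,s_1,s_2>0$. Let $\pi_i$ be the orthogonal projection onto the direction space of $\Lambda_i$. Then $a_1-b_1=-s_1\pi_1w$ and $a_2-b_2=s_2\pi_2w$, whence
\[(s_0+s_1\pi_1+s_2\pi_2)\,w=b_1-b_2.\]
The operator on the left is positive definite, and both $\pi_i$ annihilate $b_1-b_2$. Hence $w$ is the direction of $b_1-b_2$, $a_i=b_i$, and the solution is unique.

This solution is non-degenerate. Indeed, the linearization of the last equation is $(s_0+s_1\pi_1+s_2\pi_2)\dot w+\dot s_0w=0$ with $\dot w\perp w$. The operator preserves $w^\perp$, so $\dot w=0$ and $\dot s_0=0$. Then $\dot a_i=0$, and $\dot u_i$ is parallel to $w$ and tangent to $\mu_i$, so it vanishes too. Thus $\kappa=\pm1$, and Lemma \ref{index} applies.
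\end{proof}

\section{Proof of Theorem \ref{plane}}

\begin{lemma}\label{finite}
Let $M$ be a closed surface, $\mathcal E$ an equicontinuous family of embeddings $X\to M$, and $\eps>0$. Then $\mathcal E$ splits into finitely many classes such that any $g,g'$ in the same class satisfy $g'=h\circ g$ for some homeomorphism $h$ of $M$ moving points less than $5\eps$.
\end{lemma}

The image $g(X)$ may cross a fixed fine net in $M$ arbitrarily often. The idea is to keep only a bounded number of pieces of the net, and to let $g(X)$ itself replace the rest.

\begin{claim}\label{net}
There are a triangulation of $M$ of mesh less than $\eps$ and a number $\delta\in(0,\eps)$ with the following property. If each edge $e$ is replaced by a path $e'$ with the same ends, lying in the $\delta$-neighborhood of $e$, then all components of $M\but\bigcup e'$ have diameter less than $\eps$.
\end{claim}

\begin{proof}
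Take a triangulation of mesh less than $\eps/5$. Surround each edge $e$ by an open disk $N_e$ which lies in the $\eps/5$-neighborhood of $e$ and misses the dual cells of the vertices not in $e$. Choose $\delta$ so that each $N_e$ contains the $\delta$-neighborhood of $e$.

Let a point $u\notin\bigcup e'$ lie in the dual cell of a vertex $v$. The paths $e'$, for $e$ in the link of $v$, form a cycle mod $2$. This cycle bounds a chain composed of the star of $v$ and of chains in the corresponding disks $N_e$. The local degree of this chain is $1$ at $u$, hence on the whole component of $u$. So this component lies in the union of the star and these disks, which has diameter less than $\eps$.
\end{proof}

By equicontinuity, we can triangulate $X$ so that $g(\sigma)$ has diameter less than $\delta$ for every simplex $\sigma$ and every $g\in\mathcal E$. A \emph{face} of a graph in $M$ is a component of its complement.

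\begin{claim}\label{graph}
For each $g\in\mathcal E$, one can add to $g(X^{(1)})$ some arcs with interiors in $M\but g(X)$ so as to obtain a finite graph $\Gamma_g$ whose edges and faces have diameter less than $\eps$. The number of vertices and edges of $\Gamma_g$ is bounded independently of $g$.
\end{claim}

\begin{proof}
Let $e$ be an edge of the triangulation from \ref{net}. Call the components of $e\but(g(X)\cup\partial e)$ \emph{gaps}. Call the two ends of $e$, and the sets $g(\sigma)$ that meet $e$, \emph{nodes}. Two nodes are \emph{adjacent} if they intersect, or if some gap has an end in each of them.

The ends of $e$ are joined by a chain of adjacent nodes. Otherwise the nodes reachable from one end, and the remaining nodes, would have disjoint compact unions. These unions both meet $e$ and together cover $e\cap(g(X)\cup\partial e)$. So some gap would have an end in each union, which is absurd.

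A shortest chain uses at most $s+1$ gaps, where $s$ is the number of simplices of $X$. These gaps and the nodes of the chain contain a path $e'$ joining the ends of $e$ within its $\delta$-neighborhood.

Let $\Gamma_g$ be the union of $g(X^{(1)})$ and the closures of the chosen gaps, over all $e$. The open triangles of $X$ have open images, so the gaps can end on $g(X)$ only at points of $g(X^{(1)})$. Thus $\Gamma_g$ is a graph, with vertices at $g(X^{(0)})$ and at the ends of the chosen gaps, and its size is bounded as required. Each face either is the image of an open triangle or misses all the paths $e'$. In both cases its diameter is less than $\eps$.
\end{proof}

\begin{proof}[Proof of \ref{finite}]
Finite graphs in $M$ are tame by the Schoenflies theorem. Up to homeomorphisms of $M$, there are only finitely many of them of a given size. Indeed, there are finitely many possibilities for the regular neighborhood, for the complementary surface, and for the gluing of the two.

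Fix a finite cover of $M$ by sets of diameter less than $\eps$. Label each vertex of $\Gamma_g$ by a member of the cover that contains it. Also label each vertex, open edge and face of $\Gamma_g$ by the open simplex of $X$, if any, whose image contains it. The labelled pairs $(M,\Gamma_g)$ still fall into finitely many homeomorphism types. These types define the classes.

Let $g,g'$ be in the same class, and let $h_0\colon(M,\Gamma_g)\to(M,\Gamma_{g'})$ be a homeomorphism preserving the labels. It moves the vertices less than $\eps$. Each point of $M$ lies in the closure of a face, and this closure contains a vertex. Hence $h_0$ moves all points less than $3\eps$.

Furthermore, $h_0(g(\sigma))=g'(\sigma)$ for every simplex $\sigma$. So the homeomorphism $\phi=g'\circ(h_0\circ g)^{-1}$ of $g'(X)$ preserves each $g'(\sigma)$. It remains to extend $\phi$ to a homeomorphism $h_1$ of $M$ moving points less than $2\eps$, and to put $h=h_1\circ h_0$.

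Represent each edge of $g'(X)$ as a spanning arc of a thin disk of diameter less than $\eps$, so that these disks meet only at the ends of their arcs. Extend $\phi$ from each edge over its disk, keeping the boundary circle fixed, and extend by the identity outside the disks. The result preserves each triangle of $g'(X)$ and agrees with $\phi$ on its boundary. Correcting it by homeomorphisms supported in the triangles gives $h_1$.
\end{proof}

\begin{proof}[Proof of \ref{plane}]
Let $m=2$, and suppose that a discretely realizable $f$ is not continuously realizable. Then there are $\eps>0$ and embeddings $g_k\to f$, none of which is taken onto $f$ by an $\eps$-pseudo-isotopy. The family $\{g_k\}$ is equicontinuous, and the set $C=f(X)\cup\bigcup g_k(X)$ is compact. Choose a compact subsurface $Q_0\subset Q$ with $C\subset\Int Q_0$, and a closed surface $M\supset Q_0$.

We use the following consequence of the Edwards--Kirby deformation theorem \cite[Theorem 5.1]{EK}. For each $\lambda>0$, every homeomorphism of $M$ sufficiently close to the identity agrees on $C$ with the end of an ambient $\lambda$-isotopy supported in $Q_0$.

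By this and Lemma \ref{finite}, for each $l\ge1$ the family $\{g_k\}$ splits into finitely many classes, within which any two embeddings are joined by an ambient $2^{-l-1}\eps$-isotopy supported in $Q_0$. Choose nested infinite sets of indices, the $l$th of which lies in a single class of the $l$th splitting. Choose $k_1<k_2<\dots$ with $k_l$ in the $l$th set. Then $g_{k_l}$ and $g_{k_{l+1}}$ are joined by such an isotopy for every $l$.

Perform these isotopies one after another on the intervals $[1-2^{1-l},1-2^{-l}]$. The result converges uniformly as $t\to1$. It is an $\eps$-pseudo-isotopy taking $g_{k_1}$ onto $f$, a contradiction.

For $m=1$ the same proof works, with $M$ a union of circles and $\Gamma_g=g(X^{(0)})\cup(K\but g(X))$ for a fixed, sufficiently dense finite set $K\subset M$. The case $m=0$ is trivial.
\end{proof}

\section{Proof of Theorem \ref{neg}}

\begin{proof}[Choice of the example]
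In case (3) we use Example \ref{knots}. The map $F$ constructed from it will be a PL map followed by an embedding. Then $\Delta(F)$ is an invariant subpolyhedron, so an equivariant regular neighborhood of it is a mapping cylinder neighborhood. This also settles (1) and (2) when $m\le n+2$.

Let $m\ge n+3$. In case (1) we have $m\ge6$, and we use Example \ref{double}, where $p\le q\le n$. In case (2) we have $2m\le3n+2$, so $m\ge7$ and $3(m-3-n)\le m-7$. Hence we can use Example \ref{triple} with all $k_i\ge m-3-n$, that is, with all $p_i\le n$.

In each case we have a map $f\colon A=\bigsqcup A_i\to\R^m$ of cubes of dimensions $p_i\le\min(n,m-2)$.
\renewcommand{\qedsymbol}{}
\end{proof}

\begin{proof}[Construction of $F$]
There is a PL chart of $Q$ in which $X$ is a linear subspace (if $n<m$) or a half-space (if $n=m$). For $n<m$, center it inside an $n$-simplex of $X$. For $n=m$, center it inside an $(m-1)$-simplex that faces exactly one $m$-simplex of $X$; such a simplex exists since $Q$ is connected and $X\ne Q$. Identify the target $\R^m$ of $f$ smoothly with an open ball in this chart, disjoint from $X$.

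Pick a corner $a_i$ of each $A_i$, and join the points $f(a_i)$ to $X$ by disjoint smooth arcs in the chart, meeting $X$ only at their ends. We call these arcs \emph{whiskers}. In Examples \ref{knots} and \ref{triple} the corners are not multiple points, and we choose the whiskers to meet $f(A)$ only at their ends. Let $X^+$ be the polyhedron obtained from $X\sqcup A$ by attaching abstract copies of the whiskers. Let $f^+\colon X^+\to Q$ be the resulting extension of $f$ and of the inclusion of $X$.

Put $\Sigma_i=\partial(A_i\x I^{n+1-p_i})$ if $n<m$, and $\Sigma_i=A_i\x I^{m-p_i}$ if $n=m$. Let $X'$ be obtained from $X\sqcup\bigsqcup\Sigma_i$ by attaching the whiskers at the points $s_i=(a_i,0)$. Each $\Sigma_i$ is an $n$-sphere, respectively an $m$-ball. So $X$ is PL homeomorphic to its connected sum, respectively boundary connected sum, with all the $\Sigma_i$. Pinching the connecting tubes to the whiskers gives a PL map $X\to X'$, which is a homeomorphism over each $\Sigma_i\but s_i$.

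Compose this map with the projections $\Sigma_i\to A_i$ to get a PL map $\pi\colon X\to X^+$, and put $F=f^+\circ\pi$. The faces $A_i\x(1,\dots,1)\subset\Sigma_i\but s_i$ define an embedding $\iota\colon A\to X$ with $F\circ\iota=f$.
\renewcommand{\qedsymbol}{}
\end{proof}

\begin{proof}[Proof of \ref{neg}]
If a pseudo-isotopy took an embedding $g$ onto $F$, it would take $g\circ\iota$ onto $f$, contrary to \S2. So $F$ is not isotopically realizable.

To see that $F$ is discretely realizable, take a smooth embedding $g\colon A\to\R^m$ close to $f$. Since $p_i\le m-2$, the whiskers can be perturbed so as to start at the points $g(a_i)$ and otherwise miss $g(A)$. The normal bundles of the cubes are trivial, so $g$ extends to a smooth embedding of arbitrarily thin copies of the products used to define the $\Sigma_i$. After adjusting the whiskers near their ends, we obtain an embedding of $X'$ close to the composition $X'\to X^+\to Q$. Now replace the whiskers by thin tubes, solid ones if $n=m$. If necessary, first reflect one of the thickening directions to match the orientations. This gives an embedding of $X$ close to $F$.

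For Example \ref{knots}, the map $f^+$ identifies just two points of $X^+$. Hence $F$ is a PL map followed by an embedding.

For Example \ref{triple}, the set $\Delta(F)$ is the disjoint union of the invariant subpolyhedron $\Delta(\pi)$ and the six compact sets $(\pi\x\pi)^{-1}(K_{il})$, which the involution exchanges in pairs. The set $(\pi\x\pi)^{-1}(K_{il})$ lies in the open subset $(\Sigma_i\but s_i)\x(\Sigma_l\but s_l)$ of $X\x X$. The homeomorphisms of the cubes that straighten $K_{il}$ in \S2 lift to $\Sigma_i$ and $\Sigma_l$, and the lifts turn this set into a subpolyhedron of $\Sigma_i\x\Sigma_l$. It therefore has arbitrarily small mapping cylinder neighborhoods. Choosing these symmetrically, and adding a small equivariant regular neighborhood of $\Delta(\pi)$, we obtain an equivariant mapping cylinder neighborhood of $\Delta(F)$.
\end{proof}

\begin{thebibliography}{Me4}

\bibitem[Akh]{Akh} P. M. Akhmet'ev, \emph{On isotopic and discrete realizations of maps of an $n$-dimensional sphere in Euclidean space}, Sb. Math. 187 (1996), 951--980.

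\bibitem[AM]{AM} P. M. Akhmet'ev, S. A. Melikhov, \emph{On isotopic realizability of continuous mappings}, Zap. Nauchn. Sem. POMI 267 (2000), 53--87.

\bibitem[EK]{EK} R. D. Edwards, R. C. Kirby, \emph{Deformations of spaces of imbeddings}, Ann. of Math. 93 (1971), 63--88.

\bibitem[FK]{FK} R. Fulek, J. Kyn\v cl, \emph{Hanani--Tutte for approximating maps of graphs}, arXiv:1705.05243.

\bibitem[Hae]{Hae} A. Haefliger, \emph{Differentiable links}, Topology 1 (1962), 241--244.

\bibitem[Ko]{Ko} U. Koschorke, \emph{A generalization of Milnor's $\mu$-invariants to higher-dimensional link maps}, Topology 36 (1997), 301--324.

\bibitem[Me1]{Me1} S. A. Melikhov, \emph{On maps with unstable singularities}, Topology Appl. 120 (2002), 105--156; arXiv:math/0101047.

\bibitem[Me2]{Me2} S. A. Melikhov, \emph{Isotopic and continuous realizability of maps in the metastable range}, Sb. Math. 195 (2004), 983--1016.

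\bibitem[Me3]{Me3} S. A. Melikhov, \emph{On isotopic realizability of maps factored through a hyperplane}, Sb. Math. 195 (2004), 1117--1163.

\bibitem[Me4]{Me4} S. A. Melikhov, \emph{Gauss-type formulas for link map invariants}, arXiv:1711.03530.

\bibitem[MR]{MR} S. A. Melikhov, D. Repov\v s, \emph{$n$-Quasi-isotopy: I. Questions of nilpotence}, arXiv:math/0103113.

\bibitem[Mi]{Mi} J. Milnor, \emph{On the existence of a connection with curvature zero}, Comment. Math. Helv. 32 (1958), 215--223.

\bibitem[RS]{RS} C. P. Rourke, B. J. Sanderson, \emph{Introduction to piecewise-linear topology}, Springer, 1972.

\bibitem[Sk]{Sk} M. Skopenkov, \emph{On approximability by embeddings of cycles in the plane}, arXiv:0808.1187.

\bibitem[Wo]{Wo} J. W. Wood, \emph{Bundles with totally disconnected structure group}, Comment. Math. Helv. 46 (1971), 257--273.

\end{thebibliography}

\end{document}
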